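\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{\bf Stochastic Calculus Characterizes the Markov Processes Associated with Semi-Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be an arbitrary Borel right process. We prove that the Riemann sums for $\int v(X)\,du(X)$ converge, whenever $u(X)$ and $v(X)$ have finite quadratic variation along the same sequence of meshes, if and only if $X$ is locally associated with semi-Dirichlet forms. This is an analogue of the Bichteler--Dellacherie theorem, and it describes the local sector condition in terms of sample paths alone. We also prove a converse of Fukushima's decomposition. If $X$ is associated with a semi-Dirichlet form $(\cE,D(\cE))$, then a Borel function $u$ belongs to $D(\cE)_{loc}$ if and only if the quadratic sums of $u(X)$ are bounded in probability along one sequence of meshes tending to zero.
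\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a Markov process with state space $E$ and lifetime $\zeta$. For functions $u,v$ on $E$ and a mesh $\delta>0$, write $x_k=X_{k\delta}$ and
\begin{equation}\label{sums}
Q^\delta_t(u):=\sum_{0\le k<[t/\delta]}\big(u(x_{k+1})-u(x_k)\big)^2,\qquad
I^\delta_t(u,v):=\sum_{0\le k<[t/\delta]}v(x_k)\big(u(x_{k+1})-u(x_k)\big).
\end{equation}
For semimartingales these sums approximate the quadratic variation and the It\^o integral. The theory of Dirichlet forms provides a stochastic calculus for many functions $u$ such that $u(X)$ is not a semimartingale. In this paper we determine the processes, and then the functions, for which such a calculus exists.

For a regular symmetric Dirichlet form $(\cE,D(\cE))$ and $u\in D(\cE)$, Fukushima \cite{Fu79} decomposed $u(X_t)-u(X_0)$ into a martingale and a continuous additive functional of zero energy. Nakao \cite{N} defined integrals with respect to the second part. His integral was extended in \cite{CFKZ} and \cite{K10}, and \cite{CFKZ} also approximates it by Riemann sums. In \cite{MR92}, \cite{CMS12} and \cite{W13}, symmetry is replaced by the sector condition
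\[
|\cE_1(u,v)|\le K\,\cE_1(u,u)^{1/2}\,\cE_1(v,v)^{1/2},\qquad u,v\in D(\cE).
\]
Semi-Dirichlet forms, whose dual semigroup need not be sub-Markovian, were treated under additional assumptions in \cite{MMS}, \cite{Os13} and \cite{MSW}.

Our starting point is the paper \cite{CMS} of Chen, Ma and Sun. For a quasi-regular semi-Dirichlet form satisfying an assumption on products of functions, they showed that every $u\in D(\cE)_{loc}$ has a Fukushima type decomposition
\begin{equation}\label{fuk}
\tilde u(X_t)-\tilde u(X_0)=Y^{[u]}_t+Z^{[u]}_t+F^{[u]}_t .
\end{equation}
Here $\tilde u$ is a quasi-continuous version of $u$, $Y^{[u]}$ is a locally square integrable martingale additive functional, $Z^{[u]}$ is a continuous local additive functional of zero quadratic variation, and $F^{[u]}$ is the sum of the jumps of size greater than one. Under a stronger assumption they also constructed the stochastic integral for $u,v\in D(\cE)_{loc}$ and proved It\^o's formula.

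Two hypotheses run through these works: the functions lie locally in the domain of a form, and the form satisfies the sector condition. Both are analytic, and both refer to a reference measure. It is natural to ask whether they are features of the method or true limits of the calculus. For semimartingales the corresponding questions have classical answers. The functions $u$ for which $u(X)$ is a semimartingale are described in \cite{CJPS} and \cite{Fu99}. The theorem of Bichteler and Dellacherie \cite{Bi,De} says that semimartingales are the only good integrators for predictable integrands. We will show that both hypotheses of the Dirichlet form calculus are necessary as well.

The first part of the paper concerns the functions. Let $X$ be associated with a semi-Dirichlet form and let $u$ be any Borel function. In Section 2 (Theorem \ref{thmA}) we prove that
\[
u\in D(\cE)_{loc}\quad\Longleftrightarrow\quad
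\{Q^{\delta_n}(u)\}\ \text{is bounded in probability for some }\delta_n\to0 .
\]
Thus no other function admits a decomposition (\ref{fuk}). No continuity, integrability or decomposition of $u(X)$ is assumed on the right-hand side. The closest earlier results are the description of $D(\cE)$ by the boundedness of $t^{-1}(u-T_tu,u)$ in \cite{AFRS}, and the representation theorems of Oshima and Yamada \cite{OY} and Walsh \cite{W13b}. The latter start from an additive functional which is already known to have zero energy or zero quadratic variation. For functions of Brownian motion see also \cite{Wa}.

The second part contains our main result, and concerns the processes. Call $X$ {\it locally sectorial} if there are finely open sets $V_n$, with exit times increasing to $\zeta$, such that the part of $X$ on each $V_n$ is associated with a semi-Dirichlet form. In Section 3 (Theorem \ref{thmB}) we prove the following alternative for every Borel right process.
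\begin{itemize}
\item If $X$ is locally sectorial, then $I^\delta(u,v)$ converges for all $u,v$ whose quadratic sums are bounded in probability along some sequence of meshes.
\item If $X$ is not locally sectorial, then there are $u,v$ and $\delta_n\to0$ such that $Q^{\delta_n}(u)$ and $Q^{\delta_n}(v)$ converge, while $I^{\delta_n}(u,v)$ is not even bounded in probability.
\end{itemize}
The second assertion produces the forms from the paths. This should be compared with the correspondence between right processes and quasi-regular forms in \cite{MR92}, \cite{MOR} and \cite{Fi01}, where the sector condition is assumed on both sides. One consequence is that the locally sectorial processes are stable under every locally equivalent Markovian change of law. For changes of law between symmetric processes see \cite{CFTYZ}.

As in the usual proof of the Bichteler--Dellacherie theorem, we turn a bound in probability into a linear inequality by a convexity argument. The random signs that we use come from the factorization theory of Nikishin and Maurey \cite{Ma}. These ideas alone would give a change of probability, which destroys the Markov property. We stop the integrals backwards in time instead. This produces an excessive function, and the sets $V_n$ are built from the level sets of such functions.

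Section 4 contains examples. In particular, a L\'evy process has the above calculus if and only if its exponent $\Psi$ satisfies $|{\rm Im}\,\Psi|\le C(1+{\rm Re}\,\Psi)$.

\section{Converse of the Fukushima Type Decomposition}

Let $E$ be a metrizable Lusin space and let $X$ be a Borel right process on $E$, with semigroup $(P_t)$, resolvent $(U^\alpha)$ and lifetime $\zeta$. We use \cite{Sh} for right processes, \cite{Pr} for semimartingales, and \cite{MR92,MOR} for forms. Functions vanish at the cemetery, and finely open sets are understood to be nearly Borel. We fix a probability measure $\mu$ on $E$ such that
\begin{equation}\label{stand}
\mu\ \text{ is equivalent to }\ \pi:=\mu U^1 .
\end{equation}
This is no restriction on $X$, since the normalized measure $\nu U^1$ satisfies (\ref{stand}) for every initial law $\nu$. We write $\bP=\bP_\mu$ and $\bE=\bE_\mu$, and ``a.e.'' refers to $\mu$.

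Since $\pi P_t\le e^t\pi$, the sums (\ref{sums}) depend only on the a.e.\ classes of $u$ and $v$. Moreover, $(e^{-t}P_t)$ is a strongly continuous contraction semigroup on $L^2(E;\pi)$ with a sub-Markovian adjoint. It follows that $t\mapsto u(X_t)$ is continuous in probability for every Borel function $u$. Hence, if $u(X)$ and $v(X)$ are semimartingales, then for each $t$ and as $\delta\to0$,
\begin{equation}\label{ito}
Q^\delta_t(u)\to[u(X)]_t,\qquad I^\delta_t(u,v)\to\int_0^tv(X)_{s-}\,du(X_s)\qquad\text{in probability}.
\end{equation}
We will also use that an a.e.\ limit of $\alpha$-excessive functions has an $\alpha$-excessive version. Indeed, the lower limit is $\alpha$-supermedian, and it differs from its regularization only on a set of potential zero.

A family of processes $\{Y\}$ is called {\it bounded in probability} if, for each $t$, the variables $1_{\{t<\zeta\}}\sup_{s\le t}|Y_s|$ form a tight family. We say that $Y^n$ {\it converges} if, for each $t$, $1_{\{t<\zeta\}}Y^n_t$ converges in probability to a finite limit. These notions are unchanged if $\mu$ is replaced by an equivalent law, or if $X$ is killed at an independent exponential time.

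Put $\tau_V:=\inf\{t\ge0\,|\,X_t\notin V\}$. A {\it nest} is an increasing sequence of finely open sets $V_n$ such that $\bP(\tau_{V_n}\le t<\zeta)\to0$ for all $t$.

\begin{lem}\label{nest}
Let $\psi,p_1,p_2,\dots$ be $\alpha$-excessive, with $0<\psi\le1$ on $E$ and $\int p_n\,d\mu\le2^{-n}$. Put $q_n=\sum_{k\ge n}p_k$. Then the sets $\{\psi-q_n>1/n\}$ form a nest.
\end{lem}
\begin{proof}
The sets are finely open and increasing. The processes $e^{-\alpha s}q_n(X_s)$ and $e^{-\alpha s}\psi(X_s)$ are nonnegative right continuous supermartingales. So $\sup_{s\le t}q_n(X_s)\to0$ in probability, and $\inf_{s\le t}\psi(X_s)>0$ a.s.\ on $\{\psi(X_t)>0\}=\{t<\zeta\}$.
\end{proof}

We say that $X$ is {\it associated with a semi-Dirichlet form} on $L^2(E;m)$ if, for some $\alpha\ge0$, the kernels $e^{-\alpha t}P_t$ induce the semigroup of a semi-Dirichlet form $(\cE,D(\cE))$ on $L^2(E;m)$. Lower bounded forms are thus included. In this case every probability measure $\mu$ equivalent to $m$ satisfies (\ref{stand}), because the resolvent is injective on $L^2(E;m)$. We define
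\[
D(\cE)_{loc}:=\{u\,|\,\exists\text{ a nest }\{V_n\}\text{ and }\{u_n\}\subset D(\cE)\text{ such that }u=u_n\text{ a.e.\ on }V_n\}.
\]
For quasi-regular forms this is the space used in \cite{CMS}. Indeed, up to exceptional sets, nests are the increasing sequences of quasi-open sets which cover $E$ (see \cite{Fi01}, \cite{MSW} and \cite[Section 2]{CMS}).

The following theorem is the object of this section.

\begin{thm}\label{thmA}
Let $X$ be associated with a semi-Dirichlet form $(\cE,D(\cE))$ on $L^2(E;m)$, where $m$ is equivalent to $\mu$. For a Borel function $u:E\to\mathbb R$, the following assertions are equivalent.

{\rm(a)} $u\in D(\cE)_{loc}$.

{\rm(b)} $Q^\delta(u)$ converges as $\delta\to0$.

{\rm(c)} $\{Q^{\delta_n}(u)\}$ is bounded in probability for some sequence $\delta_n\to0$.

\noindent If $u$ and $v$ satisfy these conditions, then $\{I^\delta(u,v)\}_{0<\delta\le1}$ is bounded in probability and converges as $\delta\to0$. If $(\cE,D(\cE))$ is quasi-regular and $X$ is properly associated with it, then {\rm(a)--(c)} are also equivalent to

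{\rm(d)} Some $m$-version $\tilde u$ of $u$ admits the decomposition {\rm(\ref{fuk})}.
\end{thm}

The proof of the assertions not involving (d) uses only that $X$ is a right process. It therefore applies also to the part of $X$ on a finely open set.

We first make some normalizations, which remain in force until the end of this section. After killing $X$ at a constant rate, we may assume that the semigroup $(T_t)$ of $\cE$ is $(P_t)$ itself, that $P_t1\le e^{-t}$, and that for some $K\ge1$,
\[
(u,u)\le\cE(u,u),\qquad|\cE(u,v)|\le K\,\cE(u,u)^{1/2}\cE(v,v)^{1/2},\qquad u,v\in D(\cE).
\]
Here $(\cdot,\cdot)$ is the inner product of $L^2(E;m)$. After multiplying $m$ by a constant, we may also assume that $\mu=\phi\cdot m$ with $0<\phi\le1$. Then $\|\phi\|_2\le1$. For $0<\delta\le1$ and $u,v\in L^2(E;m)$, we write
\[
T:=P_\delta,\qquad a_\delta(u,v):=\delta^{-1}(u-Tu,v),\qquad\|u\|_\delta:=a_\delta(u,u)^{1/2}.
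\]
A hat denotes the adjoint, and $C$ denotes constants depending only on $K$.

The first lemma is essentially known (cf.\ \cite{AFRS} and \cite{AZ}).

\begin{lem}\label{skel}
{\rm(i)} $(u,u)\le2\|u\|_\delta^2$ and $|a_\delta(u,v)|\le2K\|u\|_\delta\|v\|_\delta$.

{\rm(ii)} If $u\in D(\cE)$, then $\|u\|_\delta\le K\,\cE(u,u)^{1/2}$.

{\rm(iii)} If $\delta_n\to0$, $u_n\to u$ weakly in $L^2(E;m)$ and $\|u_n\|_{\delta_n}\le c$, then $u\in D(\cE)$ and $\cE(u,u)\le c^2$.
\end{lem}
\begin{proof}
The first inequality follows from $\|Tu\|_2\le e^{-\delta}\|u\|_2$. The semigroup is analytic, so
\begin{equation}\label{int}
\int_0^\delta\cE(T_su,T_su)\,ds=\tfrac12\big(\|u\|_2^2-\|Tu\|_2^2\big)\le\delta\|u\|_\delta^2,
\end{equation}
and the same holds for $(\hat T_s)$. Since $(u-Tu,v)=2\int_0^{\delta/2}\cE(T_su,\hat T_sv)\,ds$, we obtain (i).

Put $u^\delta=\delta^{-1}\int_0^\delta T_su\,ds$. Then $\cE(u^\delta,u^\delta)\le\|u\|_\delta^2$ by (\ref{int}) and convexity. If $u\in D(\cE)$, then $\|u\|_\delta^2=\cE(u^\delta,u)\le K\|u\|_\delta\,\cE(u,u)^{1/2}$, which is (ii). In (iii), the functions $u_n^{\delta_n}$ are bounded by $c$ in $D(\cE)$. They converge weakly to $u$ in $L^2(E;m)$, because $(\hat T_s)$ is strongly continuous. This proves (iii).
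\end{proof}

For bounded $g\in L^2(E;m)$, put $N(g):=\|g\|_\delta+\|g\|_\infty$.

\begin{lem}\label{alg}
{\rm(i)} For $g\in L^2(E;m)$ and $c\ge0$, the functions $g\wedge c$, $(g-c)^+$, $|g|$ and $(-c)\vee g\wedge c$ have $\|\cdot\|_\delta$-norm at most $C\|g\|_\delta$.

{\rm(ii)} For bounded $g,g'\in L^2(E;m)$, we have $N(gg')\le CN(g)N(g')$ and
\begin{equation}\label{prod}
\|gg'\|_\delta\le C(\|g\|_\infty+\|g'\|_\infty)(\|g\|_\delta+\|g'\|_\delta).
\end{equation}

{\rm(iii)} The bounded elements of $D(\cE)$ form an algebra, on which {\rm(\ref{prod})} holds with the norm $\cE^{1/2}$. This algebra is stable under every $\Phi\in C^2(\mathbb R)$ with $\Phi(0)=0$.
\end{lem}
\begin{proof}
On $\{g>c\}$ we have $g\wedge c=c\ge T(g\wedge c)$. Hence $a_\delta(g\wedge c,(g-c)^+)\ge0$, and
\[
\|g\wedge c\|_\delta^2\le a_\delta(g\wedge c,g)\le2K\|g\wedge c\|_\delta\|g\|_\delta .
\]
Applying this to $\pm g$ gives (i). If $|g|\le r$ and $\Phi(0)=0$, then
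\[
\Phi(g)=\Phi'(0)g+\int_0^r\big\{\Phi''(c)(g-c)^++\Phi''(-c)(-g-c)^+\big\}\,dc .
\]
Thus $\|\Phi(g)\|_\delta\le\big(|\Phi'(0)|+Cr\sup_{[-r,r]}|\Phi''|\big)\|g\|_\delta$. In particular $\|g^2\|_\delta\le C\|g\|_\infty\|g\|_\delta$, and (\ref{prod}) follows by polarization. The inequality for $N$ follows by normalizing $N(g)=N(g')=1$. All constants are independent of $\delta$, so (iii) follows from Lemma \ref{skel}(ii) and (iii).
\end{proof}

\begin{prop}\label{tight}
The random variables $\sup_tQ^\delta_t(u)$ and $\sup_t|I^\delta_t(u,v)|$, where $0<\delta\le1$, $\|u\|_\delta\le1$ and $\|v\|_\delta\le1$, form a tight family.
\end{prop}
\begin{proof}
All tightness assertions below are uniform in $\delta$ and in the functions involved.

{\it Step 1.} Let $g\in L^2(E;m)$, $r>0$ and $B=\{|g|>r\}$. Put $p(x)=\bP_x(x_k\in B\text{ for some }k\ge0)$. Then $p\le\sum_kT^k1_B\in L^2(E;m)$. The function $p-Tp$ is nonnegative and vanishes off $B$, and $p=1$ on $B$. Hence $\|p\|_\delta^2\le r^{-1}a_\delta(p,|g|)$, and therefore
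\begin{equation}\label{max}
\|p\|_\delta\le C\|g\|_\delta/r,\qquad\bP\Big(\sup_k|g(x_k)|>r\Big)=(p,\phi)\le C\|g\|_\delta/r .
\end{equation}
By (\ref{max}), Lemma \ref{alg}(i) and homogeneity, it is enough to prove the proposition when $N(u)\le1$ and $N(v)\le1$.

{\it Step 2.} Put $\hat h=\delta\sum_{k\ge0}\hat T^k\phi>0$ and $\chi=\hat h\wedge1$. Since $\|\hat h\|_\delta^2=(\hat h,\phi)$, we have $\|\hat h\|_\delta\le\sqrt2$ and $N(\chi)\le C$. For $F\ge0$,
\[
\delta\sum_kF(x_k)\le\Big(1\vee\sup_k\hat h(x_k)\Big)\cdot\delta\sum_k\frac{F\chi}{\hat h}(x_k),
\]
and the second factor has expectation $\int F\chi\,dm$. By (\ref{max}) we conclude that
\begin{equation}\label{occ}
\text{the sums }\ \delta\sum_kF(x_k),\ \text{ where }F\ge0\text{ and }\int F\chi\,dm\le1,\ \text{ are tight}.
\end{equation}

{\it Step 3.} Let $N(g)\le1$, and put
\[
\Gamma(x):=\bE_x\big(g(x_1)-g(x_0)\big)^2=2g(g-Tg)(x)-(g^2-Tg^2)(x).
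\]
By Lemmas \ref{skel} and \ref{alg}, $\delta^{-1}\int\Gamma\chi\,dm=2a_\delta(g,g\chi)-a_\delta(g^2,\chi)\le C$. So $\sum_k\Gamma(x_k)$ is tight by (\ref{occ}). By Lenglart's inequality, $\sup_tQ^\delta_t(g)$ is tight. For the same reason, so are the maxima of the absolute values of the martingales
\[
M_n(g,v):=\sum_{k<n}v(x_k)\big(g(x_{k+1})-Tg(x_k)\big),\qquad|v|\le1 .
\]

{\it Step 4.} Let $N(u),N(v)\le1$ and $f=\delta^{-1}v(u-Tu)$. For bounded $g\in L^2(E;m)$ we have $|(f,g)|=|a_\delta(u,vg)|\le CN(g)$. By Stampacchia's theorem \cite[Theorem I.2.6]{MR92}, there is a $g\in L^2(E;m)$ with $|g|\le1$ such that
\[
a_\delta(g,g'-g)\ge(f,g'-g)\qquad\text{for all }g'\in L^2(E;m)\text{ with }|g'|\le1 .
\]
Taking $g'=0$ gives $\|g\|_\delta^2\le(f,g)\le C(1+\|g\|_\delta)$, so $N(g)\le C$. The function $\rho=f-\delta^{-1}(g-Tg)$ satisfies $(\rho,g')\le(\rho,g)\le(f,g)\le C$ for all such $g'$. Hence $\int|\rho|\,dm\le C$. Finally,
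\[
I^\delta_{n\delta}(u,v)=M_n(u,v)-M_n(g,1)+g(x_n)-g(x_0)-\delta\sum_{k<n}\rho(x_k).
\]
The proposition now follows from Step 3 and (\ref{occ}).
\end{proof}

\begin{prop}\label{conv}
If $\delta_n\to0$ and $\{Q^{\delta_n}(u)\}$ is bounded in probability, then $u\in D(\cE)_{loc}$.
\end{prop}
\begin{proof}
Put $\psi=U^0\phi$. It is excessive, $0<\psi\le1$, and $\|\psi\|_2\le1$. We may assume that $\delta_n\le1$. We write $\delta=\delta_n$ and define
\[
h_n(x):=\bE_x\int_0^\zeta e^{-Q^\delta_s(u)}\phi(X_s)\,ds,\qquad T'(x,dy):=e^{-(u(y)-u(x))^2}T(x,dy).
\]
Then $0\le h_n\le\psi$ and $h_n-T'h_n=\int_0^\delta P_s\phi\,ds$. Passing to a subsequence, we assume that $h_n\to h$ weakly in $L^2(E;m)$.

{\it Step 1: energy bound.} Let $\Phi:\mathbb R\to[-\frac14,\frac14]$ have Lipschitz constant at most $\frac12$, and put $\vartheta=\arcsin\Phi(u)$. Then $|\vartheta(y)-\vartheta(x)|\le1\wedge|u(y)-u(x)|$. Since $\cos r\ge e^{-r^2}$ for $|r|\le1$,
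\begin{align*}
\|h_n\cos\vartheta\|_\delta^2+\|h_n\sin\vartheta\|_\delta^2
&=\frac1\delta\Big\{(h_n,h_n)-\iint h_n(x)h_n(y)\cos\big(\vartheta(y)-\vartheta(x)\big)T(x,dy)m(dx)\Big\}\\
&\le\delta^{-1}(h_n-T'h_n,h_n)\le1 .
\end{align*}
By Lemma \ref{skel}(iii) and scaling, for every bounded Lipschitz function $\Phi$,
\begin{equation}\label{hphi}
h\Phi(u)\in D(\cE),\qquad\cE(h\Phi(u),h\Phi(u))^{1/2}\le4\big(\|\Phi\|_\infty\vee{\rm Lip}\,\Phi\big).
\end{equation}
In particular $h\in D(\cE)$.

{\it Step 2: lower bound for $h$.} Fix $l\in\mathbb N$. For $0<\eta<1$, let $\tau$ be the first $k\ge0$ such that $h_n(x_k)<\eta\psi(x_k)$, and put $p_n(x)=\bE_x[\psi(x_\tau);\tau<\infty]$. Then
\[
0\le p_n\le\psi,\qquad Tp_n\le p_n,\qquad h_n\ge\eta(\psi-p_n).
\]
By the Markov property, $\bE\int_{\tau\delta}^\infty e^{-Q^\delta_s(u)}\phi(X_s)\,ds\le\bE[h_n(x_\tau);\tau<\infty]\le\eta$. So for every $R>0$,
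\[
\int p_n\,d\mu=\bE\int_{\tau\delta}^\infty\phi(X_s)\,ds\le e^R\eta+\int_0^\infty\sup_j\bP\big(Q^{\delta_j}_s(u)>R,\ s<\zeta\big)\,ds .
\]
The last integral tends to $0$ as $R\to\infty$, by the hypothesis and the bound $\bP(s<\zeta)\le e^{-s}$. Hence we can choose $\eta$ so that $\int p_n\,d\mu\le2^{-l-1}$ for all $n$.

Let $p$ be a weak limit point of $\{p_n\}$. Since $P_{k\delta_n}p_n\le p_n$ for all $k$ and $(\hat T_t)$ is strongly continuous, $P_tp\le p$ a.e.\ for every $t$. Thus $p$ is the $L^2$-limit, as $r\downarrow0$, of the excessive functions $r^{-1}U^0(p-P_rp)^+$, and so it has an excessive version. We obtain
\[
h\ge\eta(\psi-p)\ \text{ a.e.},\qquad\int p\,d\mu\le2^{-l-1}.
\]

{\it Step 3: upper bound for $|u|$.} Put $c=\eta/l$. By (\ref{hphi}), the functions $h\cdot(1\wedge(|u|-j)^+)$, $j\in\mathbb N$, are bounded in $D(\cE)$, and they tend to $0$ in $L^2(E;m)$. By Mazur's lemma, they have finite convex combinations $g$ with $\cE(g,g)$ arbitrarily small. Each such $g$ equals $h$ on $\{|u|\ge J\}$ for some $J$.

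Apply Step 1 of the preceding proof to $g$ with $r=c/2$, and pass to a weak limit as $\delta\to0$, as in Step 2. If $\cE(g,g)$ is small enough, we get an excessive function $p'$ such that $p'\ge1$ a.e.\ on $\{g>c/2\}$ and $\int p'\,d\mu\le2^{-l-1}$.

Almost everywhere on $W_l:=\{\psi-p-p'>1/l\}$ we now have $h\ge c$ and $g\le c/2$, and hence $|u|<J$. Choose $\Phi\in C^2(\mathbb R)$ with $\Phi(0)=0$ and $\Phi(r)=1/r$ on $[c,1]$. Then
\[
u=\Phi(h)\cdot h\big((-J)\vee u\wedge J\big)\qquad\text{a.e.\ on }W_l .
\]
The right-hand side belongs to $D(\cE)$, by (\ref{hphi}) and Lemma \ref{alg}(iii). By Lemma \ref{nest}, there is a nest $\{V_l\}$ with $V_l\subset W_l$. Therefore $u\in D(\cE)_{loc}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmA}.}
If $f\in L^2(E;m)$ is bounded, then $U^0f(X)$ is a semimartingale. Such functions $U^0f$ are dense in $D(\cE)$, and (\ref{ito}) holds for them. Now $Q^\delta_t(\cdot)^{1/2}$ is a seminorm and $I^\delta_t$ is bilinear. So Proposition \ref{tight} and Lemma \ref{skel}(ii) show that, for all $u,v\in D(\cE)$, the families $\{Q^\delta(u)\}$ and $\{I^\delta(u,v)\}$ are bounded in probability and converge as $\delta\to0$. The same is then true for $u,v\in D(\cE)_{loc}$, as one sees by working on the events $\{t<\tau_{V_n}\}$. This proves (a)$\Rightarrow$(b) and the assertion on $I^\delta(u,v)$. The implication (b)$\Rightarrow$(c) is clear, and (c)$\Rightarrow$(a) is Proposition \ref{conv}.

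Suppose now that the form is quasi-regular. By \cite[Theorem 2.2]{CMS}, every $u\in D(\cE)_{loc}$ has the decomposition (\ref{fuk}), provided that Assumption 2.1 of that paper holds. The assumption requires that, for bounded $g,g'\in D(\cE)$ vanishing outside a member of some nest, $gg'\in D(\cE)$ and $\cE(gg',gg')$ is at most $\cE_1(g,g)+\cE_1(g',g')$ times a locally bounded function of $\|g\|_\infty+\|g'\|_\infty$. This is true by Lemma \ref{alg}(iii), so (a)$\Rightarrow$(d). Conversely, up to the exit times of a nest, the right-hand side of (\ref{fuk}) is a semimartingale plus a process of zero quadratic variation. Hence (d)$\Rightarrow$(c). \hfill$\Box$

\section{Stochastic Integral and the Sector Condition}

In this section $X$ is an arbitrary Borel right process, and only (\ref{stand}) is assumed. We denote by $X^V$ the part of $X$ on a finely open set $V$, that is, $X$ killed at $\tau_V$. Its semigroup and resolvent are $(P^V_t)$ and $(U^\alpha_V)$.

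\begin{defin}
$X$ is {\it locally sectorial} if there are a nest $\{V_n\}$ and $\sigma$-finite measures $m_n$, equivalent to $\mu|_{V_n}$, such that each $X^{V_n}$ is associated with a semi-Dirichlet form on $L^2(V_n;m_n)$.
\end{defin}

Let $\ee$ be an exponential time of mean one, independent of $X$. For a function $u$ and a process $Y$, put
\[
\bar u_t:=u(X_t)1_{\{t<\ee\}},\qquad Y^*:=1_{\{\ee<\zeta\}}\sup_{s<\ee}|Y_s| .
\]
A family $\{Y\}$ is bounded in probability if and only if $\{Y^*\}$ is tight. To see this in one direction, restrict to the event $\{t<\ee\le t+\eta<\zeta\}$. In the other direction, round $\ee$ up to a multiple of $\eta$. In both cases let $\eta\downarrow0$.

Let $\cS$ be the space of bounded nearly Borel functions $u$ such that $u(X)$ is a semimartingale under $\bP$ and
\[
\|u\|^2:=\bE\big(\bar u_0^2+[\bar u]_\infty\big)=\int u^2d\mu+\int u^2d\pi+\bE[u(X)]_{\ee}<\infty .
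\]
Here brackets start from $0$, and the filtration is enlarged so that $\ee$ is a stopping time. The seminorm $\|\cdot\|$ is Hilbertian. The space $\cS$ is an algebra, stable under $C^2$ maps which fix $0$. It contains all bounded $1$-excessive functions $p$, since $\bar p$ is a bounded nonnegative supermartingale. For $u,v\in\cS$, we abbreviate the It\^o integral in (\ref{ito}) to $\int v\,du$.

We can now state the main theorem.

\begin{thm}\label{thmB}
For a Borel right process $X$, the following assertions are equivalent.

{\rm(i)} $X$ is locally sectorial.

{\rm(ii)} There is a nest $\{V_n\}$ such that each $(e^{-t}P^{V_n}_t)$ is the semigroup of a Dirichlet form on $L^2(V_n;\pi)$.

{\rm(iii)} If $u,v$ are Borel functions and $\{Q^{\delta_n}(u)\}$, $\{Q^{\delta_n}(v)\}$ are bounded in probability for some $\delta_n\to0$, then $\{Q^\delta(u)\}_{0<\delta\le1}$ and $\{I^\delta(u,v)\}_{0<\delta\le1}$ are bounded in probability and converge as $\delta\to0$.

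{\rm(iv)} If $u,v$ are Borel functions, $\delta_n\to0$, and $Q^{\delta_n}(u)$, $Q^{\delta_n}(v)$ converge, then $\{I^{\delta_n}(u,v)\}$ is bounded in probability.

{\rm(v)} The It\^o integrals $\int v\,du$, where $u,v\in\cS$, $\|u\|\le1$ and $\|v\|\le1$, are bounded in probability.
\end{thm}

The Dirichlet forms in (ii) are in general not symmetric. The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are obvious. We prove (i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) in Subsection 3.1, and (v)$\Rightarrow$(ii) in Subsection 3.2.

\subsection{Continuity of the Stochastic Integral}

\noindent{\bf Proof of (i)$\Rightarrow$(iii).}
The hypothesis on $u$ and $v$ in (iii) passes from $X$ to each $X^{V_n}$. By Theorem \ref{thmA} and its proof, the conclusion holds for $X^{V_n}$, that is, on the events $\{t<\tau_{V_n}\}$. Since $\bP(\tau_{V_n}\le t<\zeta)\to0$, it holds for $X$. \hfill$\Box$

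\bigskip
\noindent{\bf Proof of (iv)$\Rightarrow$(v).}
Suppose that (v) fails. By homogeneity there is an $\varepsilon>0$ with the following property. For all $\eta,R>0$, one can find $f,g\in\cS$ such that
\begin{equation}\label{bad}
\|f\|\le\eta,\qquad\|g\|\le\eta,\qquad\bP\Big(\Big(\int g\,df\Big)^*>R\Big)>4\varepsilon .
\end{equation}
We construct $u_n,v_n\in\cS$ and $\delta_n,\eta_n>0$ inductively, starting from $u_0=v_0=0$ and $\eta_1=1$. Choose $f,g$ as in (\ref{bad}) with $\eta=\eta_n$ and $R=n+1$. We have
\[
\int g\,df=\frac14\sum_{i,j=\pm1}ij\int(v_{n-1}+jg)\,d(u_{n-1}+if).
\]
So for some choice of signs, $u_n:=u_{n-1}\pm f$ and $v_n:=v_{n-1}\pm g$ satisfy $\bP((\int v_n\,du_n)^*>n+1)>\varepsilon$.

By (\ref{ito}) and the right continuity of the integral, there is a $\delta_n<1/n$ such that the following inequalities hold for $(u,v)=(u_n,v_n)$:
\begin{gather}
\bP\big(I^{\delta_n}(u,v)^*>n\big)>\varepsilon,\label{h1}\\
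\bE\Big\{1\wedge\big(|Q^{\delta_n}_t(u)-[u_n(X)]_t|+|Q^{\delta_n}_t(v)-[v_n(X)]_t|\big)\Big\}<1/n.\label{h2}
\end{gather}
Here $t$ runs over the first $n$ terms of an enumeration of the positive rationals. For a fixed mesh, the sums (\ref{sums}) depend continuously in probability on $u,v\in L^2(E;\pi)$. Hence there is a $\kappa_n>0$ such that (\ref{h1}) and (\ref{h2}) remain true whenever $u$ and $v$ are within distance $\kappa_n$ of $u_n$ and $v_n$ in $L^2(E;\pi)$. Put $\eta_{n+1}=(\eta_n\wedge\kappa_n)/2$.

Since $\sum_{j>n}\eta_j\le\kappa_n$, the sequences $\{u_n\}$ and $\{v_n\}$ have limits $u$ and $v$ in $L^2(E;\pi)$ which satisfy (\ref{h1}) and (\ref{h2}) for all $n$. Further,
\[
\sup_{s\le t}\big|[u_n(X)]_s^{1/2}-[u_{n-1}(X)]_s^{1/2}\big|\le[(u_n-u_{n-1})(X)]_t^{1/2},
\]
and the right-hand side has $L^2$-norm at most $e^{t/2}\eta_n$. So $[u_n(X)]$ converges a.s., locally uniformly, to an increasing process which is continuous in probability. By (\ref{h2}), $Q^{\delta_n}_t(u)$ converges in probability to this process for rational $t$, and by monotonicity for all $t$. The same is true for $v$. Now (\ref{h1}) contradicts (iv). \hfill$\Box$

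\subsection{Construction of the Forms}

Throughout this subsection we assume (v). The letters $f,g$ denote bounded universally measurable functions. If $u=U^1f$, then $u\in\cS$ and
\begin{equation}\label{mart}
\bar u_t=\bar u_0+M_t-\int_0^{t\wedge\ee}f(X_s)\,ds,
\end{equation}
where $M$ is an $L^2$-bounded martingale with $[M]=[\bar u]$. For every $z\in\cS$, It\^o's formula and $\bar z_\infty=0$ give
\begin{equation}\label{energy}
\|z\|^2=-2\,\bE\int_0^\infty\bar z_{s-}\,d\bar z_s .
\end{equation}
In particular, $\|U^1f\|^2=2\int fU^1f\,d\pi$.

Write $A^F_t:=\int_0^tF(X_s)\,ds$. Let $\mathcal K$ be the set of all finite sums
\[
F=\sum_jv_jf_j,\qquad\text{where }v_j\in\cS,\quad\sum_j\|v_j\|^2\le1,\quad\sum_j\|U^1f_j\|^2\le1 .
\]
This is a convex symmetric set of bounded functions.

\begin{lem}\label{convex}
The family $\{(A^F)^*\,|\,F\in\mathcal K\}$ is tight.
\end{lem}
\begin{proof}
Consider first a single term $vf$, where $u=U^1f$ and $\|u\|,\|v\|\le1$. Since
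\[
\bar v^2=\bar v_0^2+2\int\bar v_-\,d\bar v+[\bar v],
\]
the variables $\bar v^*$ are tight by (v). Let $M$ be as in (\ref{mart}). If $\int\bar v_-\,dM$ is stopped when $|\bar v|$ first exceeds $r$, then its $L^2$-norm is at most $r$. So the variables $(\int\bar v_-\,dM)^*$ are tight. By (v) and (\ref{mart}), it follows that
\[
\beta(R):=\sup\big\{\bP\big((A^{vf})^*>R\big)\,\big|\,\|v\|\le1,\ \|U^1f\|\le1\big\}\to0\qquad\text{as }R\to\infty .
\]

Now let $F=\sum_jv_jf_j\in\mathcal K$. Take independent random signs $\varepsilon_j$ on another probability space, and put $v_\varepsilon=\sum_j\varepsilon_jv_j$ and $f_\varepsilon=\sum_j\varepsilon_jf_j$. By Chebyshev's inequality, the probability that $\|v_\varepsilon\|\vee\|U^1f_\varepsilon\|>30$ is at most $1/450$.

Fix a path with $(A^F)^*>R$, and a time $s<\ee$ with $|A^F_s|>R$. Then $A_s^{v_\varepsilon f_\varepsilon}$ is a polynomial of degree two in the signs, with mean $A^F_s$. By Bonami's inequality \cite{Bo}, its $L^4$-norm is at most three times its $L^2$-norm. By the Paley--Zygmund inequality, its modulus exceeds $R/2$ with probability at least $1/144$. Since $\frac1{144}-\frac1{450}\ge\frac1{288}$, Fubini's theorem gives
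\[
\bP\big((A^F)^*>R\big)\le288\,\beta(R/1800).\qedhere
\]
\end{proof}

Put $h:=U^11_E$. Thus $h(x)=\bP_x(\ee<\zeta)$ and $0<h\le1$.

\begin{lem}\label{weight}
For each $\varepsilon>0$ there are a constant $R$ and a $1$-excessive function $p\le h$, with $\int p\,d\mu\le\varepsilon$, such that $w:=h-p$ satisfies
\begin{equation}\label{wineq}
\Big|\int w\,v\,f\,d\pi\Big|\le R\,\|v\|\,\|U^1f\|\qquad\text{for all }v\in\cS\text{ and all bounded }f .
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal P$ be the set of $1$-excessive functions $p\le h$ with $\int p\,d\mu\le\varepsilon$. It is convex and bounded in $L^2(E;\pi)$. It is also closed, since a.e.\ limits have $1$-excessive versions. Hence it is weakly compact.

By Lemma \ref{convex}, we can choose $R>0$ so that $\bP(2(A^F)^*>R)\le\varepsilon$ for all $F\in\mathcal K$. Fix $F\in\mathcal K$, and define
\[
Y_s:=\int_s^{\ee}F(X_r)\,dr\quad(0\le s\le\ee),\qquad p_F(x):=\bP_x\Big(\ee<\zeta,\ \sup_{0\le s<\ee}Y_s>R\Big).
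\]
By the Markov property and the lack of memory of $\ee$,
\[
e^{-t}P_tp_F(x)=\bP_x\Big(t<\ee<\zeta,\ \sup_{t\le s<\ee}Y_s>R\Big).
\]
As $t\downarrow0$ this increases to $p_F(x)$, because $Y$ is continuous. Thus $p_F\in\mathcal P$. In the same way,
\[
\int(h-p_F)F\,d\pi=\bE\Big[1_{\{\ee<\zeta\}}\int_0^{\ee}F(X_t)\,1_{\{\sup_{t\le s<\ee}Y_s\le R\}}\,dt\Big].
\]
The times $t$ at which the inner indicator equals one form an interval $[\sigma,\ee)$. So the inner integral equals $Y_\sigma$, which is at most $R$. We have shown that
\[
\sup_{F\in\mathcal K}\ \min_{p\in\mathcal P}\int(h-p)F\,d\pi\le R .
\]
The integral is linear in $F$, and it is affine and weakly continuous in $p$. By the minimax theorem \cite{Si}, a single $p\in\mathcal P$ satisfies $\int(h-p)F\,d\pi\le R$ for all $F\in\mathcal K$. Since $\mathcal K$ is symmetric, (\ref{wineq}) follows by homogeneity.
\end{proof}

To remove the weight from (\ref{wineq}), we must show that functions of $w$ are bounded multipliers. The usual Hardy inequality for excessive functions relies on the sector condition, which we do not yet have. We deduce the bound from (\ref{wineq}) itself.

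\begin{lem}\label{mult}
Let $w$ be as in Lemma \ref{weight}, and let $\eta>0$. There are a function $0\le\chi\le1$, equal to $1$ on $\{w\ge\eta\}$, and a constant $R'$ such that
\[
\Big|\int\chi\,f\,U^1g\,d\pi\Big|\le R'\,\|U^1f\|\,\|U^1g\|\qquad\text{for all bounded }f,g .
\]
\end{lem}
\begin{proof}
Let $v=U^1g$. For $z\in\cS$, put $H(z)^2:=\bE\int_0^\infty\bar v_{s-}^2\,d[\bar z]_s$. We have
\[
\bar z_t\bar v_t-\bar z_s\bar v_s=\bar z_t(\bar v_t-\bar v_s)+\bar v_s(\bar z_t-\bar z_s).
\]
Applying Minkowski's inequality along partitions and passing to the limit, we get
\begin{equation}\label{leib}
\|zv\|\le\|z\|_\infty\|v\|+H(z),\qquad H(z)\le\|zv\|+\|z\|_\infty\|v\| .
\end{equation}

We apply (\ref{energy}) to $wv\in\cS$ and integrate by parts:
\[
\tfrac12\|wv\|^2=-\bE\int\bar v_-\bar w_-^2\,d\bar v-\bE\int\bar v_-^2\bar w_-\,d\bar w-\bE\int\bar v_-\bar w_-\,d[\bar v,\bar w].
\]
By (\ref{mart}), the first term on the right equals $\int w\,(wv)\,g\,d\pi$. By (\ref{wineq}), it is at most $R\|wv\|\|v\|$.

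For the second term, recall that $w=U^11_E-p$ with $p$ bounded and $1$-excessive. So $\bar w_t+(t\wedge\ee\wedge\zeta)$ is the sum of an $L^2$-bounded martingale and an integrable increasing process. As $0\le w\le1$, the second term is at most $\int v^2w\,d\pi\le\|v\|^2$.

By the Kunita--Watanabe inequality and (\ref{leib}), the third term is at most $\|v\|H(w)\le\|v\|(\|wv\|+\|v\|)$. Therefore
\[
\|wv\|^2\le2(R+1)\|wv\|\|v\|+4\|v\|^2 .
\]
Since $\|wv\|<\infty$, we conclude that $\|wv\|\le(2R+4)\|v\|$ and $H(w)\le(2R+5)\|v\|$.

Choose $\Phi\in C^2([0,1])$ such that $\Phi(0)=0$, $0\le r\Phi(r)\le1$, and $\Phi(r)=1/r$ for $r\ge\eta$. Put $\chi=w\Phi(w)$. Since $H(\Phi(w))\le\|\Phi'\|_\infty H(w)$, (\ref{leib}) gives
\[
\|\Phi(w)v\|\le\big(\|\Phi\|_\infty+(2R+5)\|\Phi'\|_\infty\big)\|v\| .
\]
It remains to apply (\ref{wineq}) with $\Phi(w)v$ in place of $v$.
\end{proof}

\noindent{\bf Proof of (v)$\Rightarrow$(ii).}
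Let $p_n$ and $w_n=h-p_n$ be given by Lemma \ref{weight} with $\varepsilon=2^{-n}$, and put $q_n=\sum_{k\ge n}p_k$. The sets $O_n:=\{h-q_n<1/n\}$ are finely open and decreasing. Let $V_n$ be the complement in $E$ of the fine closure of $O_n$. Then
\[
\{h-q_n>1/n\}\subset V_n\subset\{w_n\ge1/n\},
\]
so $\{V_n\}$ is a nest by Lemma \ref{nest}.

Fix $n$, and write $O=O_n$ and $V=V_n$. Let $\chi$ and $R'$ be given by Lemma \ref{mult} with $w=w_n$ and $\eta=1/n$. Then $\chi=1$ on $V$. For bounded $f$ and $j\in\mathbb N$, define
\[
G_jf(x):=\bE_x\int_0^\infty\exp\Big(-t-j\int_0^t1_O(X_s)\,ds\Big)f(X_t)\,dt .
\]
A set and its fine closure have a.s.\ the same hitting time. Since $O$ is finely open, $X$ spends positive time in $O$ immediately after each visit. Hence $G_jf\to U^1_Vf$ pointwise and boundedly as $j\to\infty$, where $U^1_Vf=0$ off $V$.

Let $u_j=G_jf$ and $v_j=G_jg$, and denote by $(\cdot,\cdot)_\pi$ the inner product of $L^2(E;\pi)$. We have $u_j=U^1(f-j1_Ou_j)$. By (\ref{energy}),
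\[
\tfrac12\|u_j\|^2+j\int_Ou_j^2\,d\pi=(f,u_j)_\pi,
\]
and similarly for $v_j$. Lemma \ref{mult} and the Cauchy--Schwarz inequality now give
\begin{align*}
|(f,\chi v_j)_\pi|&\le\Big|\int\chi\,(f-j1_Ou_j)\,v_j\,d\pi\Big|+j\int_O|u_jv_j|\,d\pi\\
&\le(2R'+1)\,(f,u_j)_\pi^{1/2}(g,v_j)_\pi^{1/2}.
\end{align*}
Letting $j\to\infty$, we obtain
\begin{equation}\label{ressec}
|(f,U^1_Vg)_\pi|\le(2R'+1)\,(f,U^1_Vf)_\pi^{1/2}\,(g,U^1_Vg)_\pi^{1/2}.
\end{equation}

The kernels $e^{-t}P^V_t$ form a strongly continuous contraction semigroup on $L^2(V;\pi)$. Both this semigroup and its adjoint are sub-Markovian. Let $L$ be its generator. By the resolvent equation, $U^1_V$ and $U^2_V$ map the bounded functions onto the same space. This space is therefore a core for $L$, and $-LU^1_Vf=f$. So (\ref{ressec}) shows that
\[
|(-Lu,v)_\pi|\le(2R'+1)\,(-Lu,u)_\pi^{1/2}(-Lv,v)_\pi^{1/2},\qquad u,v\in D(L).
\]
A generator with this property is the generator of a coercive closed form \cite[Theorem I.2.15]{MR92}. That form is a Dirichlet form, because its semigroup and co-semigroup are sub-Markovian \cite[Theorem I.4.4]{MR92}. This proves (ii), and completes the proof of Theorem \ref{thmB}. \hfill$\Box$

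\bigskip
Condition (iii) involves neither a generator nor a particular reference measure. This gives the following stability properties.

\begin{cor}\label{inv}
Let $X$ be locally sectorial and let $X'$ be another Borel right process.

{\rm(a)} Suppose that $X'$ has state space $E$ and that, for the initial law $\mu$ and every $t$, the laws of $X$ and $X'$ up to time $t$ are equivalent on $\{t<\zeta\}$. Then $X'$ is locally sectorial. If both processes are associated with semi-Dirichlet forms, with reference measures equivalent to $\mu$, then the two forms have the same space $D(\cE)_{loc}$.

{\rm(b)} Suppose that $\gamma$ is a Borel map from $E$ to the state space of $X'$, and that $X'$ with initial law $\mu\circ\gamma^{-1}$ has the same finite dimensional distributions as $\gamma(X)$. Then $X'$ is locally sectorial.
\end{cor}
\begin{proof}
In both cases (\ref{stand}) and condition (iii) of Theorem \ref{thmB} pass from $X$ to $X'$. The last assertion of (a) follows from Theorem \ref{thmA}(c).
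\end{proof}

\begin{rem}
Theorem \ref{thmB} concerns the stochastic integral. We do not know whether $X$ must be locally sectorial if one assumes only that every function of finite quadratic variation admits a decomposition (\ref{fuk}).
\end{rem}

\section{Some Examples}

Theorem \ref{thmA} applies to the diffusion, pure jump and mixed examples of \cite[Section 4]{CMS}. It shows that the class of functions treated there cannot be enlarged. In the examples below, $\mu$ is a probability measure equivalent to Lebesgue measure.

We begin with Brownian motion and its perturbations.

\begin{exa}
Let $B$ be Brownian motion on $\mathbb R^d$ and let $u$ be a Borel function. By Theorem \ref{thmA}, $u(B)$ has bounded quadratic sums along some sequence of meshes if and only if $u$ agrees a.e.\ with a function in $H^1(\mathbb R^d)$ on each member of a nest. For $d=1$, every nest consists of open sets covering $\mathbb R$, so the condition is $u\in H^1_{loc}(\mathbb R)$.

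Let $X$ be a conservative Borel right process solving $dX_t=dB_t+b(X_t)\,dt$. Suppose that $\int_0^t|b(X_s)|^2ds$ and $\int_0^t|b(B_s)|^2ds$ are a.s.\ finite for all $t$. Then the two laws are locally equivalent, and $X$ is locally sectorial by Corollary \ref{inv}. No integrability or form boundedness of $b$ is needed.
\end{exa}

For L\'evy processes, Theorem \ref{thmB} reduces to an explicit condition.

\begin{exa}
Let $X$ be a L\'evy process on $\mathbb R^d$ with $\bE_0e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. Then the conditions of Theorem \ref{thmB} hold if and only if, for some constant $C$,
\begin{equation}\label{KF}
|{\rm Im}\,\Psi(\xi)|\le C\big(1+{\rm Re}\,\Psi(\xi)\big),\qquad\xi\in\mathbb R^d .
\end{equation}
If (\ref{KF}) holds, then $X$ is associated with a Dirichlet form on $L^2(\mathbb R^d;dx)$ (see \cite{BF}).

Conversely, assume (v). Take $u(x)=\cos(\xi\cdot x)$, $v(x)=\sin(\xi\cdot x)$ and $z_t=e^{i\xi\cdot X_t}$. Then $\|u\|^2+\|v\|^2=2+2\,{\rm Re}\,\Psi(\xi)$. The variable $\int_0^1z_{s-}^{-1}\,dz_s$ has mean $-\Psi(\xi)$ and variance $2\,{\rm Re}\,\Psi(\xi)$. Its imaginary part is the value at time $1$ of $\int u\,dv-\int v\,du$. After division by $1+{\rm Re}\,\Psi(\xi)$, these imaginary parts are tight in $\xi$ by (v), and their variances are bounded. Hence their means are bounded, which is (\ref{KF}).

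So a L\'evy process violating (\ref{KF}) cannot be brought into the framework of semi-Dirichlet forms by localization or by passing to an equivalent reference measure. An example is the asymmetric Cauchy process on $\mathbb R$, for which $|{\rm Im}\,\Psi|/{\rm Re}\,\Psi$ grows logarithmically. Its points are regular \cite{PS}, so it satisfies Hunt's hypothesis that semipolar sets are polar. This hypothesis, which holds in its $m$-polar form for every semi-Dirichlet form \cite{Fi01}, is therefore not sufficient for the calculus.
\end{exa}

The last example shows that continuous paths and smooth transition densities are not sufficient either.

\begin{exa}
Let $X=(Y,W)$ be the Kolmogorov diffusion on $\mathbb R^2$, where $W$ is a Brownian motion and $dY_t=W_t\,dt$. For $u(y,w)=\cos(\xi y)$ and $v(y,w)=\sin(\xi y)$, we have $\|u\|^2+\|v\|^2=2$, whereas
\[
\Big(\int u\,dv-\int v\,du\Big)_t=\xi\,(Y_t-Y_0).
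\]
Letting $\xi\to\infty$, we see that (v) fails. Hence $X$ is not locally sectorial. By Theorem \ref{thmB}, there are Borel functions of $X$ which have quadratic variations along a sequence of meshes, and whose Riemann sums along that sequence are unbounded in probability.
\end{exa}

\end{document}
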